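\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\title{A short proof for graphs with girth $2\ell+1$, no longer odd holes, and an odd $K_4$-subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $\ell\geq2$, let $\mathcal{G}_\ell$ be the class of graphs of girth $2\ell+1$ in which every odd hole has length $2\ell+1$. An \emph{odd $K_4$-subdivision} is a subgraph that subdivides $K_4$ and has odd holes as its four faces. Chen and Zhou showed that, for $\ell\geq5$, no $4$-vertex-critical graph in $\mathcal{G}_\ell$ contains one. This is a step in Chen's proof that the graphs in these classes are $3$-colorable. We give a short, self-contained proof of a stronger statement: for $\ell\geq5$, a graph in $\mathcal{G}_\ell$ with an odd $K_4$-subdivision has a vertex of degree two or a clique cut of size at most two.
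\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. We write $\chi(G)$ for the chromatic number of $G$, and call $G$ \emph{$4$-vertex-critical} if $\chi(G)=4$ and deleting any vertex leaves a $3$-colorable graph.

An induced cycle with four or more edges is a \emph{hole}, and it is \emph{odd} or \emph{even} according to its length. For $\ell\geq2$, the class $\mathcal{G}_\ell$ consists of the graphs whose shortest cycles have length $2\ell+1$ and whose longer holes are all even. Plummer and Zha \cite{PZ} asked whether the $3$-connected, internally $4$-connected members of $\mathcal{G}_2$ are $3$-colorable. Four colors were shown to suffice by Xu, Yu and Zha \cite{XYZ} for $\mathcal{G}_2$, and by Wu, Xu and Xu \cite{WXX1} for every $\mathcal{G}_\ell$. The latter paper poses the following.

\begin{conjecture}[\cite{WXX1}]\label{conj}
If $\ell\geq2$ and $G\in\mathcal{G}_\ell$, then $\chi(G)\leq3$.
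\end{conjecture}

\noindent The conjecture is now a theorem, by work of Chudnovsky and Seymour \cite{CS} for $\ell=2$, Wu, Xu and Xu \cite{WXX2} for $\ell=3$, Chen \cite{C} for $\ell\geq5$, and Wang and Wu \cite{WW} for $\ell=4$.

The \emph{faces} of a subdivision of $K_4$ are the four cycles that come from the triangles of $K_4$. A subgraph of $G$ is an \emph{odd $K_4$-subdivision} if it is a subdivision of $K_4$ and each of its faces is an odd hole of $G$. Chen's proof relies on the following result of Chen and Zhou, which we reprove here.

\begin{theorem}[\cite{CZ}]\label{main}
If $\ell\geq5$ and $G\in\mathcal{G}_\ell$ is $4$-vertex-critical, then $G$ contains no odd $K_4$-subdivision.
\end{theorem}

The proof in \cite{CZ} attaches a path to a longest subdivided edge and determines, case by case, where the other end of the path can lie. One surviving configuration needs a second analysis, which yields a cut formed by a three-vertex path. Such cuts are then excluded with Kempe chains. Dirac's edge-connectivity theorem and two lemmas on blocks are also used. Wang and Wu \cite{WW} extended the theorem to $\ell=4$ along the same route.

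Our proof needs none of these tools. We start from a vertex of the longest subdivided edge that is adjacent to neither of its ends. A path from this vertex to the rest of the subdivision can be prolonged to either end of the subdivided edge, whatever other neighbors it has on that edge. So only paths that start at a branch vertex need to be studied, and two short parity checks deal with them.

Several ingredients are borrowed. Lemma \ref{shape} is from \cite{CZ}, and we include a proof. The ideas of working on a longest subdivided edge and of passing to a more balanced subdivision also come from \cite{CZ}, and Lemma \ref{parity} is a variant of the lemma on chordal paths there. Closing one path into two holes of different parity is the method of Chudnovsky and Seymour \cite{CS}, whose jumps and linked pairs are the models for our jumps and blocked pairs.

\section{Preliminaries}

For a path or cycle $P$, let $|P|$ be its number of edges. If $P$ is a path, then $P^*$ is its set of internal vertices, and $P(x,y)$ is its subpath from $x$ to $y$. The symbol $\Delta$ denotes symmetric difference of edge sets. For a subgraph $D$ of $G$, the set $N(D)$ consists of the vertices outside $D$ with a neighbor in $D$. A \emph{$K_i$-cut} is a clique of size $i$ whose deletion leaves a disconnected graph.

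The first lemma is standard, and it is the only fact about coloring that we use.

\begin{lemma}\label{critical}
A $4$-vertex-critical graph has no vertex of degree two, no $K_1$-cut and no $K_2$-cut.
\end{lemma}
\begin{proof}
If $v$ has degree two, then any $3$-coloring of $G-v$ extends to $v$. If a clique is a cut, then $3$-colorings of its two sides agree on the clique after a permutation of the colors.
\end{proof}

\begin{lemma}\label{parity}
Let $G\in\mathcal{G}_\ell$, and let $Q$ and $R$ be $(x,y)$-paths whose union is a hole of $G$. If some $(x,y)$-path $S\neq Q$ is shorter than $R$, then this hole is even.
\end{lemma}
\begin{proof}
Since $Q\cup S$ contains a cycle, $|Q|+|R|>|Q|+|S|\geq2\ell+1$.
\end{proof}

Let $H$ be a subdivision of $K_4$ with branch vertices $u_1,u_2,u_3,u_4$. Following \cite{CZ}, we call its six subdivided edges \emph{arrises}. Let $A_{ij}$ be the arris joining $u_i$ and $u_j$, and let $C_{ijk}$ be the face through $u_i,u_j,u_k$; see Figure \ref{fig}. Two arrises are \emph{opposite} if they are disjoint.

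\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.7pt}]
\node[dot,label=left:$u_1$] (a) at (-2.6,0) {};
\node[dot,label=right:$u_2$] (b) at (2.6,0) {};
\node[dot,label=above:$u_3$] (c) at (0,1.3) {};
\node[dot,label=below:$u_4$] (d) at (0,-1.3) {};
\draw (a) -- node[above left=-2pt] {$A_{13}$} (c);
\draw (b) -- node[above right=-2pt] {$A_{23}$} (c);
\draw (a) -- node[below left=-2pt] {$A_{14}$} (d);
\draw (b) -- node[below right=-2pt] {$A_{24}$} (d);
\draw (c) -- node[right] {$A_{34}$} (d);
\draw[dashed] (a) .. controls (-2.8,3.1) and (2.8,3.1) .. node[above] {$A_{12}$} (b);
\end{tikzpicture}
\caption{The subdivision $H$. The solid arrises form the graph $T$ of Section \ref{sec:proof}.}
\label{fig}
\end{figure}

\begin{lemma}\label{shape}
Let $\ell\geq3$, and let $H$ be an odd $K_4$-subdivision in a graph $G\in\mathcal{G}_\ell$.
\begin{itemize}
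\item[(1)] Opposite arrises have equal length, and every arris has length at most $\ell$.
\item[(2)] $H$ is induced in $G$, and no vertex outside $H$ has two neighbors in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
All faces have length $2\ell+1$, so
\[0=|C_{123}|+|C_{124}|-|C_{134}|-|C_{234}|=2|A_{12}|-2|A_{34}|.\]
The cycle $C_{123}\Delta C_{124}$ has length $4\ell+2-2|A_{12}|\geq2\ell+1$, so $|A_{12}|\leq\ell$. By symmetry, (1) follows.

If (2) fails, then two vertices $x,y$ of $H$ are joined by a path $P$ of length at most two with no edge or internal vertex in $H$. By the girth, a path that joins two vertices of a face and uses no edge of that face has length at least $\ell+1$. Hence no face contains both $x$ and $y$, so they are internal vertices of opposite arrises. Say $x\in A_{12}^*$ and $y\in A_{34}^*$, with $|A_{12}(u_1,x)|\leq\ell/2$. Then $A_{12}(u_1,x)\cup P$ joins two vertices of $C_{134}$, uses no edge of $C_{134}$, and has length at most $\ell/2+2<\ell+1$, a contradiction.
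\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Lemma \ref{critical}, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{structure}
Let $\ell\geq5$. If $G\in\mathcal{G}_\ell$ contains an odd $K_4$-subdivision, then $G$ has a vertex of degree two, a $K_1$-cut or a $K_2$-cut.
\end{theorem}
\begin{proof}
Suppose that $G$ has none of the three. Choose an odd $K_4$-subdivision $H$, if possible with no arris of length one. Label it so that $A:=A_{12}$ is a longest arris. We remain free to swap $u_1$ with $u_2$, and $u_3$ with $u_4$. By Lemma \ref{shape} (1), we have $|A|+|A_{13}|+|A_{14}|=2\ell+1$. Hence $|A|=|A_{34}|\geq4$, and
\begin{equation}\tag{3.1}\label{lengths}
\text{if $|A_{13}|$ or $|A_{14}|$ lies in $\{1,\ell\}$, then $\{|A_{13}|,|A_{14}|\}=\{1,\ell\}$ and $|A|=\ell$.}
\end{equation}

Set $T:=H-A^*=C_{134}\cup C_{234}$, an induced subgraph of $G$. A \emph{jump} is an induced path $Q$ of $G$, not contained in $H$, such that its ends lie in $T$ and no other vertex of $T$ lies in $Q^*$ or has a neighbor in $Q^*$. A \emph{detour} is an induced path of $T$ that is not a shortest path of $H$ between its ends. A pair of vertices is \emph{blocked} if it is joined by two detours of different parity. A jump and a detour with the same ends form a hole, which is even by Lemma \ref{parity}. Therefore
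\begin{equation}\tag{3.2}\label{nojump}
\text{no jump joins a blocked pair.}
\end{equation}

We write $[x_1,\ldots,x_n]$ for the path of $T$ that goes from each $x_i$ to $x_{i+1}$ along an arris, where $x_{n-1}=x_n$ is allowed. Two observations will identify detours. First, a path containing two arrises with a common end is not shortest in $H$, because the third arris of their face has length at most $\ell$. Second, suppose that the edges of $T$ outside a path $R$ form two paths whose interiors avoid $R$; we say that $R$ \emph{omits} them. If both have length at least two, then $R$ is induced.

\begin{claim}\label{near}
If $t=u_1$ or $t$ is a neighbor of $u_1$ in $T$, then $\{u_2,t\}$ is blocked.
\end{claim}
\begin{proof}[Subproof]
We may assume that $t\in V(A_{13})$. The path $R:=[u_2,u_4,u_1,t]$ omits $A_{34}$ and $[u_2,u_3,t]$, and the latter has length at least $|A_{23}|+|A_{13}|-1\geq\ell$. So $R$ is a detour.

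If $|A_{23}|=|A_{14}|\geq2$, set $R':=[u_2,u_4,u_3,t]$. This path omits $A_{23}$ and $[u_4,u_1,t]$, and $R\Delta R'=C_{134}$. Otherwise $|A_{13}|=|A_{24}|=\ell$ by \eqref{lengths}, and we set $R':=[u_2,u_3,u_4,u_1,t]$. This path omits $A_{24}$ and $[u_3,t]$, both of length at least $\ell-1$, and $R\Delta R'=C_{234}$. In each case $R'$ is a detour, and its parity differs from that of $R$ because faces are odd.
\end{proof}

\begin{claim}\label{far}
If $t\in V(C_{134})$ is neither equal nor adjacent to $u_1$, then $\{u_1,t\}$ is blocked, unless $t\in A_{34}^*$ and $H$ has an arris of length one.
\end{claim}
\begin{proof}[Subproof]
The longer $(u_1,t)$-path $R$ of $C_{134}$ is a detour, and $|R|\geq\ell+1$. We may assume that $R$ starts along $A_{14}$. As $|A_{14}|\leq\ell$, the vertex $t$ lies in $V(A_{13})$ or in $A_{34}^*$. Set $R':=[u_1,u_4,u_2,u_3,t]$. Then $R\Delta R'=C_{234}$, so it suffices to show that $R'$ is induced.

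If $t\in V(A_{13})$, then $R'$ omits $A_{34}$ and $[u_1,t]$, and both have length at least two. If $t\in A_{34}^*$, then $R'$ omits $A_{13}$ and $[u_4,t]$. Here we may assume that no arris has length one. So $|A_{13}|\geq2$, and $|A_{14}|<\ell$ by \eqref{lengths}. Hence $[u_4,t]$ has length $|R|-|A_{14}|\geq2$.
\end{proof}

Since $|A|\geq4$, some vertex $v\in A^*$ is adjacent to neither $u_1$ nor $u_2$. As $H$ is induced and $v$ does not have degree two in $G$, it has a neighbor in some component $D$ of $G-V(H)$.

\begin{claim}\label{inside}
$N(D)\subseteq A^*$.
\end{claim}
\begin{proof}[Subproof]
Otherwise there is a path from $v$ to $T$ with interior in $D$. Let $P$ be a shortest one, and let $t$ be its end in $T$. By minimality and Lemma \ref{shape} (2), $t$ is the only vertex of $T$ with a neighbor in $P^*$. We may assume that $t\in V(C_{134})$.

Let $i\in\{1,2\}$. By the choice of $v$, no vertex of $A(u_i,v)-u_i$ has a neighbor in $T-u_i$. So if $t$ is neither equal nor adjacent to $u_i$, then any induced $(u_i,t)$-path in $G[V(A(u_i,v))\cup V(P)]$ meets $D$ and is a jump. Thus neither $\{u_1,t\}$ nor $\{u_2,t\}$ is blocked, by \eqref{nojump}. It follows from \ref{near} and \ref{far} that $t\in A_{34}^*$ and $H$ has an arris of length one. We now find an odd $K_4$-subdivision without such an arris, contrary to the choice of $H$.

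By \eqref{lengths}, we may assume that $|A_{13}|=|A_{24}|=1$ and that the other arrises have length $\ell$. Set $k:=|A_{34}(u_3,t)|$. Making both swaps replaces $k$ by $\ell-k$, so we may assume that $1\leq k\leq\ell/2$. Let $w$ be the vertex of $P^*$ closest to $t$ along $P$ that has a neighbor $s\in A^*$. Let $P'$ consist of the edge $sw$ and $P(w,t)$. By Lemma \ref{shape} (2), $H\cup P'$ is induced.

The path $A(u_1,s)\cup P'$ forms a hole with each of the two $(u_1,t)$-paths of $C_{134}$. The hole using the longer one is even by Lemma \ref{parity}. So the hole using the shorter one, which is $[u_1,u_3,t]$, is odd. In the same way, $A(u_2,s)\cup P'$ forms an odd hole with $[u_2,u_4,t]$, the shorter $(u_2,t)$-path of $C_{234}$. These two odd holes, together with $C_{124}$ and $C_{134}$, are the faces of $(H\cup P')-A_{23}^*$, a subdivision of $K_4$ with branch vertices $u_1,u_4,s,t$. Its arrises on $C_{134}$ have lengths $\ell$, $k+1$ and $\ell-k$. By Lemma \ref{shape} (1), none of its arrises has length one, a contradiction.
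\end{proof}

By \ref{inside}, the nonempty set $N(D)$ separates $D$ from $T$. It is not a $K_1$-cut or a $K_2$-cut, so it contains two nonadjacent vertices of $A$. Let $z$ be a vertex of $A$ strictly between them. Then $G[V(A-z)\cup V(D)]$ is connected, so it contains an induced $(u_1,u_2)$-path. This path meets $D$, and it is a jump by \ref{inside}. But $\{u_1,u_2\}$ is blocked by \ref{near}, which contradicts \eqref{nojump}.
\end{proof}

\noindent\textbf{Remark.} Theorem \ref{structure} also holds for $\ell=4$, which recovers the extension of Theorem \ref{main} in \cite{WW}. The proof above applies unchanged if $|A|\geq4$, so assume that every arris of $H$ has length three. Then any two nonadjacent vertices $x,y$ of $H$ are joined in $H$ by two induced paths of different parity, neither of them shortest. Indeed, if $x$ and $y$ share a face, take the longer $(x,y)$-path of that face. It contains an arris, and rerouting this arris through the fourth branch vertex gives the second path. If they share no face, the $(x,y)$-paths containing exactly one arris are induced and have lengths $5,6,6,7$.

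Now take a component $D$ of $G-V(H)$ with a neighbor in $H$. Since $N(D)$ is not a clique, we can choose, as in \cite{CS}, a shortest path $Q$ with interior in $D$ and with nonadjacent ends $x,y\in V(H)$. By minimality and Lemma \ref{shape} (2), any other vertex of $H$ with a neighbor in $Q^*$ is adjacent to both $x$ and $y$, so it lies on neither of the two paths above. Hence $Q$ forms a hole with each of them. One of these holes is odd, contrary to Lemma \ref{parity}.

\end{document}
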